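\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ex}{ex}
\newcommand{\exd}{\ex_{\rm dir}}
\newcommand{\dK}{\vec K_2}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Extremal numbers of antidirected forests}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is antidirected if it has no directed walk of length two. Liu and Gao
proved that more than $2\ex(n,kK_2)$ arcs in a digraph of order $n$ force
every antidirected forest with $k$ arcs and no isolated vertices.
For each individual forest, we determine up to an additive constant the
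number of arcs needed to force all its antidirected orientations. The coefficient
of $n$ is given by a knapsack problem on the colour classes of the components.
We also show that, for large $n$, the threshold of Liu and Gao forces every
disconnected antidirected forest with at most $2k$ vertices, and we lower their
threshold for all $n\ge2k$ and every forest other than the matching.
The proof combines a rainbow form of the Erd\H{o}s--S\'os theorem with a
compression of the neighbourhoods in the set of vertices of large degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

An orientation of a forest is \emph{antidirected} if each of its vertices is a
source or a sink. Throughout, forests have no isolated vertices.
Let $\exd(n,F)$ be the largest number of arcs in a digraph of order $n$ with no
copy of $F$. Among oriented forests, this number is $O(n)$ exactly for the
antidirected ones, and our subject is the coefficient of $n$.

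The Erd\H{o}s--S\'os conjecture was proved in 2026 by GPT-6 Astra through a
count of vertex orderings; see~\cite{AB26,Fre26,RS26}. Santos, Stein and
Williams~\cite{SSW26} and Riordan and Scott~\cite{RS26} adapted the argument
to prove the conjecture of Addario-Berry, Havet, Linhares Sales, Reed and
Thomass\'e~\cite{ABHLRT13} that $\exd(n,T)\le(v-2)n$ for every antidirected
tree $T$ on $v$ vertices. For undirected forests, Brandt~\cite{Brandt94} found
the best bound in terms of the number of edges. Individual extremal numbers
are known for large $n$ in special classes, among them linear forests and star
forests~\cite{LLP13} and forests whose components have equal colour
classes~\cite{BK11}.

Liu and Gao~\cite{LG26} proved the directed form of Brandt's theorem: every
antidirected forest $F$ with $k\ge2$ arcs satisfies
\begin{equation}\label{eq:LG}
 \exd(n,F)\le g_k(n):=\max\{(2k-1)(2k-2),\ (k-1)(2n-k)\}.
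\end{equation}
For $n\ge2k-1$ we have $g_k(n)=2\ex(n,kK_2)$ by the Erd\H{o}s--Gallai
theorem~\cite{EG59}, and equality holds in~\eqref{eq:LG} for the forest $k\dK$
of $k$ disjoint arcs. Liu and Gao also obtained the bound $(v-2)n$ for
antidirected forests on $v$ vertices, and left open the determination of
$\exd(n,F)$ for a fixed $F$.

We find the optimal coefficient for every underlying forest. Let $G$ be a forest
with $c$ components, the $i$th of which has colour classes of sizes $a_i$
and $a_i+b_i$, where $b_i\ge0$. Put $\tau=a_1+\dots+a_c$,
$[c]=\{1,\ldots,c\}$ and
\[
 \gamma(G)=\max_{0\le q\le\tau-1}\Biggl(\tau+q-1+
 \min\Bigl\{\sum_{i\notin J}b_i:\ J\subseteq[c],\ \sum_{i\in J}a_i\le q\Bigr\}\Biggr),
\]
where $q$ ranges over integers.

\begin{theorem}\label{thm:main}
For every forest $G$ there is a constant $C$ such that every digraph of order
$n$ with at least $\gamma(G)n+C$ arcs contains every antidirected orientation
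of $G$. Moreover, if $F$ is an antidirected orientation of $G$ in which every
component has at least as many sources as sinks, or every component has at
least as many sinks as sources, then
\[
 \exd(n,F)=\gamma(G)n+O(1).
\]
\end{theorem}

Every forest has such an orientation, so $\gamma(G)$ is best possible for
every $G$. For example, if $T$ is an antidirected tree with $s$ sources and
$t\le s$ sinks, then the union $cT$ of $c$ disjoint copies of $T$ satisfies
\[
 \exd(n,cT)=\bigl(s+t-2+(c-1)\max\{s,2t\}\bigr)n+O(1).
\]
For $s=2t$ the coefficient is $(2c+1)t-2$, whereas the two bounds
of~\cite{LG26} give $6ct-2c-2$ and $3ct-2$.
The remaining orientations can have smaller extremal numbers. For these,
Corollary~\ref{cor:mixed} gives the coefficient in further cases, including
all star forests, but we do not determine it in general.

Two further results compare directly with~\eqref{eq:LG}. A forest with $k$ arcs
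has at most $2k$ vertices, while a disconnected forest on $2k$ vertices may have
$2k-2$ arcs. For large $n$, the same threshold suffices for all of the latter.

\begin{theorem}\label{thm:exact}
Let $k\ge2$ and let $n$ be sufficiently large in terms of $k$. Every digraph
of order $n$ with more than $g_k(n)$ arcs contains every disconnected
antidirected forest with at most $2k$ vertices.
\end{theorem}

The forest $k\dK$ shows that this threshold is exact, and disjoint complete
digraphs of order $2k-1$ show that trees on $2k$ vertices must be excluded.
The next bound does not require $n$ to be large.

\begin{theorem}\label{thm:all}
Let $F=P\sqcup\rho\dK$, where $P$ is an antidirected forest with $w\ge4$
vertices and $\rho\ge0$, and put $v=w+2\rho$. For every $n\ge v-1$,
\begin{equation}\label{eq:all}
 \exd(n,F)\le\max\bigl\{(v-1)(v-2)+(w-2)(n-v+1),\ (v-2)n-\rho(v-\rho-1)\bigr\}.
\end{equation}
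If $F\ne k\dK$ has $k\ge3$ arcs and $P$ is chosen with $w\ge4$ as small as
possible, then the right-hand side is strictly less than $g_k(n)$.
\end{theorem}

Together with the Erd\H{o}s--Gallai theorem and the trivial bound $n$ for a
two-arc star, Theorem~\ref{thm:all} implies~\eqref{eq:LG}.

The proof of Theorem~\ref{thm:main} treats the vertices of large degree as a
scarce resource, of which the $i$th component may use $a_i$. First, a rainbow
version of the tree theorem, applied to an auxiliary graph, embeds a tree with
a prescribed bound on the number of such vertices. Second, an induction along a
sequence of dense subdigraphs embeds the components with more sources than sinks
within this allowance. Finally, the components are taken in decreasing order
of $b_i$. Once the vertices of large degree are exhausted, enough arcs avoid
them to supply the remaining components.

Section~\ref{sec:prelim} contains the embedding lemmas and the constructions.
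Theorems~\ref{thm:all}, \ref{thm:main} and~\ref{thm:exact} are proved in
Sections~\ref{sec:all}, \ref{sec:main} and~\ref{sec:exact}, respectively.
The comparison of~\eqref{eq:all} with $g_k(n)$ is in Appendix~\ref{app}.

\section{Notation and preliminaries}\label{sec:prelim}

Digraphs are finite, without loops or repeated arcs. Two vertices may be joined
in both directions, and these two arcs form a \emph{digon}. Copies need not be
induced.

\subsection{Notation}

A digraph $D$ has $n(D)$ vertices and $m(D)$ arcs. The out- and
in-neighbourhoods of $u$ are $N_D^+(u)$ and $N_D^-(u)$. A \emph{neighbour} of $u$
is a vertex in their union, and the \emph{degree} of $u$ is
$d_D(u)=|N_D^+(u)|+|N_D^-(u)|$. We write $n^+(D)$ and $n^-(D)$ for the numbers
of vertices of positive outdegree and of positive indegree.

Let $F$ be an antidirected orientation of $G$, with components $T_1,\ldots,T_c$
numbered so that $b_1\ge\dots\ge b_c$. Thus $n(T_i)=2a_i+b_i$.
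For $J\subseteq[c]$ and $0\le i\le c$, put
\[
 F_J=\bigsqcup_{j\in J}T_j,\qquad a(J)=\sum_{j\in J}a_j,\qquad
 b(J)=\sum_{j\in J}b_j,\qquad \tau_i=a([i]).
\]
Let $I^+$ be the set of indices of components with more sources than sinks,
and $I^-$ that of components with more sinks than sources. For
$\sigma\in\{+,-\}$, define
\begin{equation}\label{eq:coefficients}
 \begin{gathered}
 f^\sigma(q)=\min\{b(I^\sigma\setminus J):J\subseteq I^\sigma,\ a(J)\le q\},\\
 \gamma^\sigma=\max_{0\le q\le\tau-1}\bigl(\tau+q-1+f^\sigma(q)\bigr),\qquad
 \gamma^0=\max_{1\le i\le c}(2\tau_i+b_i-2).
 \end{gathered}
\end{equation}
In an antidirected tree with $t$ sinks, the sum of $d(u)-1$ over all sources $u$
is $t-1$. Consequently,
\begin{equation}\label{eq:leaves}
 \text{at most $a_i$ sources of $T_i$ are not leaves.}
\end{equation}

\subsection{Counting rainbow copies}

Let $B$ be a bipartite graph with parts $B^+$ and $B^-$ and a vertex colouring
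$\chi$. A \emph{rainbow copy} of an antidirected tree in $B$ is a copy of its
underlying tree with the sources in $B^+$, the sinks in $B^-$, and all colours
distinct. The next proof is the counting argument of GPT-6 Astra, in the
antidirected form of~\cite{SSW26,LG26}. The only changes are that we order colours
instead of vertices and count the two parts separately.

\begin{lemma}\label{lem:rainbow}
Suppose that any two vertices at distance one or two in $B$ have different
colours. Let $T$ be an antidirected tree with $s\ge1$ sources and $t\ge1$ sinks.
If $B$ has more than $(t-1)|B^+|+(s-1)|B^-|$ edges, then it contains a rainbow
copy of $T$.
\end{lemma}

\begin{proof}
Let there be $L+1$ colours. A \emph{triple of sign $\sigma$} is a triple
$(u,\pi,i)$ in which $u\in B^\sigma$, $\pi=(\kappa_1,\ldots,\kappa_L)$ is an
ordering of the colours other than $\chi(u)$, and $u$ has a neighbour of colour
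$\kappa_i$. This neighbour is unique, so there are $L!\,|E(B)|$ triples of each sign.

Give the sources of $T$ sign $+$ and the sinks sign $-$, and fix a root $r$.
A set of colours \emph{supports $(T,r)$ at $u$} if some rainbow copy of $T$ maps
$r$ to $u$ and has all its other colours in this set. A triple $(u,\pi,i)$ with
the sign of $r$ is \emph{bad} if $\{\kappa_1,\ldots,\kappa_i\}$ does not support
$(T,r)$ at $u$. Let $\mu(T,r)$ be the number of bad triples. It suffices to prove
\begin{equation}\label{eq:bad}
 \mu(T,r)\le L!\bigl((t-1)|B^+|+(s-1)|B^-|\bigr).
\end{equation}
We use induction on $n(T)$. If $T$ is a single arc, no triple is bad.

Suppose that $n(T)\ge3$ and $r$ is a leaf, with neighbour $z$ of sign $\sigma$.
Send a triple $(u,\pi,i)$ of sign $\sigma$ to $(u',\pi',i)$, where $u'$ is the
neighbour of $u$ of colour $\kappa_i$ and $\pi'$ is obtained by replacing
$\kappa_i$ with $\chi(u)$. This is a bijection onto the triples of the other sign.
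If $\{\kappa_1,\ldots,\kappa_{i-1}\}$ supports $(T-r,z)$ at $u$, then adding $u'$
shows that the image is not bad for $(T,r)$. Otherwise, either $(u,\pi,i)$ is bad
for $(T-r,z)$, or $i$ is the least index for which $\{\kappa_1,\ldots,\kappa_i\}$
supports $(T-r,z)$ at $u$. Hence
\[
 \mu(T,r)\le\mu(T-r,z)+L!\,|B^\sigma|,
\]
which gives~\eqref{eq:bad}.

If $r$ is not a leaf, write $T=T'\cup T''$, where the two subtrees have at least
one arc each and share only $r$. Let $\sigma$ be the sign of $r$. Consider a
triple $(u,\pi,i)$ that is bad for $(T,r)$ but not for $(T',r)$. Let $h\le i$ be
least such that $\{\kappa_1,\ldots,\kappa_h\}$ supports $(T',r)$ at $u$, and map
the triple to $(u,\pi',i-h)$, where
\[
 \pi'=(\kappa_{h+1},\ldots,\kappa_i,\kappa_1,\ldots,\kappa_h,
 \kappa_{i+1},\ldots,\kappa_L).
\]
The map is injective, since $h$ is the length of the shortest block of $\pi'$ that
starts in position $i-h+1$ and supports $(T',r)$ at $u$. If $i>h$, the image is a
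bad triple for $(T'',r)$, as otherwise the two copies would form a rainbow copy of
$T$ supported by $\{\kappa_1,\ldots,\kappa_i\}$. At most $L!\,|B^\sigma|$ images
have $i-h=0$. Therefore
\[
 \mu(T,r)\le\mu(T',r)+\mu(T'',r)+L!\,|B^\sigma|.
\]
Since $r$ is the only vertex counted in both subtrees, \eqref{eq:bad} follows.
\end{proof}

\begin{corollary}\label{cor:weak}
Let $H$ be an antidirected forest with $s$ sources and $t$ sinks. Every $H$-free
digraph $D$ satisfies
\[
 m(D)\le(t-1)n^+(D)+(s-1)n^-(D)\le(n(H)-2)\,n(D).
\]
\end{corollary}

\begin{proof}
By adding arcs from sources to sinks, we may assume that $H$ is a tree. Let
$B^\sigma$ contain a vertex $u^\sigma$ of colour $u$ whenever
$N_D^\sigma(u)\ne\varnothing$, and join $u^+$ to $z^-$ for each arc $uz$.
Apply Lemma~\ref{lem:rainbow}.
\end{proof}

\subsection{Copies meeting a fixed set}

Even if every vertex has few neighbours in a set $X$, a copy of a tree may use
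many vertices of $X$, because these neighbourhoods may differ. The next lemma
avoids this at a cost independent of the order of the digraph.

\begin{lemma}\label{lem:compress}
Let $T$ be an antidirected tree with $s$ sources and $t$ sinks, and let
$X\subseteq V(D)$ span no arc. Suppose that every vertex of $D$ has at most $a$
out-neighbours and at most $a$ in-neighbours in $X$. If
\[
 m(D)>(t-1)n^+(D)+(s-1)n^-(D)+(s+t)\,a\,2^{|X|},
\]
then $D$ contains a copy of $T$ with at most $a$ vertices in $X$.
\end{lemma}

\begin{proof}
We use the colours $V(D)\setminus X$ and $a$ new colours $1,\ldots,a$.
For each sign $\sigma$, let $B^\sigma$ consist of a vertex $u^\sigma$ of colour
$u$ for each $u\notin X$ with $N_D^\sigma(u)\ne\varnothing$, and an
\emph{auxiliary} vertex $(Y,j)^\sigma$ of colour $j$ for each $Y\subseteq X$ and
each $j$ with $1\le j\le|Y|\le a$. Join $u^+$ to $z^-$ for each arc $uz$ of $D-X$.
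Also join $u^\sigma$ to all auxiliary vertices of the other part whose set $Y$ is
$N_D^\sigma(u)\cap X$. The graph $B$ has $m(D)$ edges, and each part has at most
$a2^{|X|}$ auxiliary vertices. The colours in every closed neighbourhood are
distinct, so Lemma~\ref{lem:rainbow} gives a rainbow copy of $T$.

List its auxiliary vertices, of either sign, as $(Y_1,j_1),\ldots,(Y_p,j_p)$ with
$j_1<\dots<j_p$. Then $p\le a$ and $|Y_l|\ge j_l\ge l$, so we can successively
choose distinct vertices $x_l\in Y_l$. Replace $(Y_l,j_l)$ by $x_l$ and each
$u^\sigma$ by $u$. Every neighbour $u^\sigma$ of $(Y_l,j_l)$ satisfies
$x_l\in Y_l\subseteq N_D^\sigma(u)$, so the result is the required copy of $T$.
\end{proof}

We also need a standard count of common neighbours, of the kind used
in~\cite{BK11}.

\begin{lemma}\label{lem:common}
Let $D$ have order $n$, and let $X\subseteq V(D)$ with $n-|X|\ge v$. Let $M$ be
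the largest size of a subset of $X$ with at least $v$ common out-neighbours or at
least $v$ common in-neighbours outside $X$. Then at most
$2Mn+|X|^2+v|X|2^{|X|+1}$ arcs meet $X$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, at most $v2^{|X|}$ vertices outside $X$ have more than
$M$ in-neighbours in $X$. The same holds for out-neighbours.
\end{proof}

\subsection{Constructions and coefficient comparisons}

\begin{lemma}\label{lem:lower}
Every antidirected forest $F$ satisfies
$\exd(n,F)\ge\max\{\gamma^+,\gamma^-\}\,n-O(1)$.
\end{lemma}

\begin{proof}
By reversing all arcs, it suffices to treat $\gamma^+$. Fix $0\le q\le\tau-1$ and
put $p=\tau-1+f^+(q)\ge q$. Take sets $Y'\subseteq Y$ of sizes $q$ and $p$, and a
set $Z$ of $n-p$ further vertices. Let $D$ consist of all arcs from $Y$ to $Z$ and
all arcs from $Z$ to $Y'$. Then $m(D)=(p+q)(n-p)$.

In a copy of $F$, each component has either all its sources in $Y$ or all its
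sinks in $Y'$. Let $J$ be the set of $i\in I^+$ for which the latter holds.
Then $a(J)\le q$. Each $T_i$ uses at least $a_i$ vertices of $Y$, and it uses
$a_i+b_i$ if $i\in I^+\setminus J$. Thus $|Y|\ge\tau+b(I^+\setminus J)>p$, which is
false. Hence $D$ is $F$-free, and we maximise $p+q$ over $q$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $F$ be an antidirected orientation of a forest $G$ on $v$ vertices. Then
\[
 \max\{\gamma^+,\gamma^-,\gamma^0\}\le\gamma(G)\le v-2.
\]
If $I^+$ or $I^-$ is empty, then $\max\{\gamma^+,\gamma^-\}=\gamma(G)$.
If $c\ge2$ and $b_1>0$, then $\gamma(G)\le v-3$.
\end{lemma}

\begin{proof}
Let $f(q)$ be the minimum in the definition of $\gamma(G)$. Replacing $J$ by
$J\cap I^\sigma$ gives $f^\sigma(q)\le f(q)$, with equality if $b_i=0$ for all
$i\notin I^\sigma$. A set $J$ with $a(J)<\tau_i$ omits an element of $[i]$, so
$f(\tau_i-1)\ge b_i$ and $\gamma(G)\ge\tau+\tau_i+b_i-2$. Thus
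$\gamma(G)\ge\gamma^0$. The upper bounds follow from $v=2\tau+b([c])$ and
$f(q)\le b([c])$, together with $f(\tau-1)\le b([c])-b_1$ when $c\ge2$.
\end{proof}

\section{A bound for every order}\label{sec:all}

Fix $P$ as in Theorem~\ref{thm:all} and put $H_\rho=P\sqcup\rho\dK$.
We use two reductions taken from~\cite[Section~2]{LG26}. Let $\rho\ge1$ and let
$D$ be $H_\rho$-free. Deleting both ends of an arc leaves an $H_{\rho-1}$-free
digraph. So does deleting a vertex with at least $n(H_\rho)-1$ neighbours, since
any copy of $H_{\rho-1}$ misses one of those neighbours. Write
\[
 v=w+2\rho,\qquad \ell=n-v+1,\qquad h(v,\ell)=(v-1)(v-2)+(w-2)\ell.
\]

\begin{lemma}\label{lem:bounded}
Let $D$ be an $H_\rho$-free digraph of order $n\ge v-1$. If $\rho=0$, or if every
vertex has at most $v-2$ neighbours, then $m(D)\le h(v,\ell)$.
\end{lemma}

\begin{proof}
We induct on $\rho$. For $\rho=0$ we have $h(v,\ell)=(w-2)n$, and
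Corollary~\ref{cor:weak} applies. Let $\rho\ge1$ and $m(D)>0$. Delete both ends of
an arc. This removes at most $2v-5$ adjacent pairs, hence at most $4v-10$ arcs, and
leaves an $H_{\rho-1}$-free digraph. Now apply the second reduction as long as
possible, say $j$ times. Each application removes at most $2v-4$ arcs.

The resulting digraph has $n-2-j$ vertices and is $H_{\rho-1-j}$-free. It satisfies
the hypothesis of the lemma with $v'=v-2-2j\ge w$ and $\ell+j$ in place of $v$ and
$\ell$. By induction,
\[
 m(D)\le h(v',\ell+j)+4v-10+j(2v-4)=h(v,\ell)-j(2v'-w-4)\le h(v,\ell),
\]
where the last inequality uses $v'\ge w\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
With $y=2\ell-w-\rho+1$, the right-hand side of~\eqref{eq:all} is
$h(v,\ell)+\rho\max\{y,0\}$. We induct on $\rho$. Let $D$ be $H_\rho$-free of order
$n$. By Lemma~\ref{lem:bounded}, we may assume that $\rho\ge1$ and that some vertex
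has at least $v-1$ neighbours. Deleting it replaces $(\rho,v,\ell,y)$ by
$(\rho-1,v-2,\ell+1,y+3)$. Therefore
\[
 \begin{split}
 m(D)&\le2(n-1)+h(v-2,\ell+1)+(\rho-1)\max\{y+3,0\}\\
 &=h(v,\ell)+y+(\rho-1)\max\{y,-3\}\le h(v,\ell)+\rho\max\{y,0\}.
 \end{split}
\]
This proves~\eqref{eq:all}. The last assertion is verified in Appendix~\ref{app}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We prove an upper bound that takes the orientation into account.

\begin{theorem}\label{thm:upper}
Let $F$ be an antidirected forest and put
$\Gamma=\max\{\gamma^+,\gamma^-,\gamma^0\}$. There is a constant $C$ such that
$\exd(n,F)<\Gamma n+C$ for every $n$.
\end{theorem}

Put $v=n(F)$ and $\eps=1/(14v^3)$, and let $C$ be sufficiently large in terms of
$v$. Suppose, for a contradiction, that $D$ is an $F$-free digraph of order $n$ with
$m(D)\ge\Gamma n+C$. In particular, $n\ge\sqrt C$. By Corollary~\ref{cor:weak},
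\begin{equation}\label{eq:sparse}
 m(D')\le(v-2)\,n(D')\qquad\text{for every subdigraph $D'$ of $D$.}
\end{equation}

\subsection{Dense subdigraphs and vertices of large degree}

Let $\alpha,\beta$ be positive integers with $\alpha+\beta=\Gamma+2$. For sets
$V^+,V^-\subseteq V(D)$, not necessarily disjoint, let $m(V^+,V^-)$ count the arcs
with tail in $V^+$ and head in $V^-$. Choose $(V_\beta^+,V_\beta^-)$ to maximise
\[
 m(V^+,V^-)-(\beta-1)|V^+|-(\alpha-1)|V^-|
\]
and, subject to this, to minimise $n_\beta:=|V_\beta^+|+|V_\beta^-|$. Let $D_\beta$
be the digraph on $V_\beta^+\cup V_\beta^-$ formed by the arcs from $V_\beta^+$ to
$V_\beta^-$. Comparison with $V^+=V^-=V(D)$ gives
\begin{equation}\label{eq:core}
 m(D_\beta)\ge(\beta-1)|V_\beta^+|+(\alpha-1)|V_\beta^-|+C,
\end{equation}
so $n_\beta\ge\sqrt C$. Removing a vertex from either set strictly decreases the
maximised quantity. Hence
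\begin{equation}\label{eq:core-degrees}
 |N_{D_\beta}^+(u)|\ge\beta\quad(u\in V_\beta^+),\qquad
 |N_{D_\beta}^-(u)|\ge\alpha\quad(u\in V_\beta^-).
\end{equation}
Note also that all degrees in $D_\beta$ are at most $n_\beta$.

Let $X$ be the set of vertices $x$ such that $d_D(x)\ge\eps n$, or
$d_{D_\beta}(x)\ge\eps n_\beta$ for some $\beta$. There are $\Gamma+1\le v-1$ values
of $\beta$, so~\eqref{eq:sparse} gives $|X|\le2v^2/\eps$. This bound does not depend
on $C$. The whole construction is symmetric under reversing the arcs of $D$ and $F$
and exchanging $\alpha$ with $\beta$.

\subsection{Economical copies}

A copy of $F_J$ in $D$ is \emph{economical} if it has at most $a(J)$ vertices in $X$.

\begin{proposition}\label{prop:economical}
If $J\subseteq I^+$ or $J\subseteq I^-$, and $a(J)\le\tau-1$, then $F_J$ has an
economical copy.
\end{proposition}

\begin{proof}
By symmetry, consider $J\subseteq I^+$. We induct on $\beta=a(J)$, the case
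$\beta=0$ being trivial. For $\beta\ge1$, choose $J_0\subseteq I^+$ with
$a(J_0)\le\beta-1$ and $b(I^+\setminus J_0)=f^+(\beta-1)$. Since $a(J_0)<a(J)$, there
is an index $i\in J\setminus J_0$. As $\Gamma\ge\gamma^+$,
\begin{equation}\label{eq:alpha}
 \alpha:=\Gamma+2-\beta\ge\tau+b(I^+\setminus J_0)\ge\tau+b_i.
\end{equation}
By induction, $F_{J\setminus\{i\}}$ and $F_{J_0}$ have economical copies. Let $W$ and
$W_0$ be their vertex sets, which may intersect. It suffices to find a copy of $T_i$ in
$D-W$ with at most $a_i$ vertices in $X$. Recall that $T_i$ has $a_i$ sinks and
$a_i+b_i$ sources. For each sign $\sigma$, put
\[
 U^\sigma=\bigl\{u\in V_\beta^\sigma\setminus(X\cup W):
 |N_D^\sigma(u)\cap(X\setminus W)|\ge a_i\bigr\}.
\]

\medskip
\noindent\emph{First, suppose that $|U^+|\ge3v\eps n_\beta$.}
Since $n_\beta\ge\sqrt C$ and $|X|$ is bounded, some $v$ vertices of $U^+$ have the
same out-neighbours in $X$. Map the sources of $T_i$ to these vertices and the sinks
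to $a_i$ of their common out-neighbours in $X\setminus W$.

\medskip
\noindent\emph{Second, suppose that $|U^-|\ge3v\eps n_\beta$.}
Discard from $U^-$ the vertices of $W_0$ and all vertices adjacent in $D_\beta$ to a
vertex of $(W\cup W_0)\setminus X$. At least $v\eps n_\beta-v$ vertices remain.
By~\eqref{eq:sparse}, the underlying graph of $D$ is $2v$-colourable. As $C$ is large,
the remaining vertices include an independent set $Z$ of size $v$ whose members all
have the same in-neighbourhood $Y$ in $X$. By~\eqref{eq:core-degrees}, each $z\in Z$
has at least $\alpha-|Y|$ in-neighbours outside $X\cup W\cup W_0\cup Z$.

This yields the following embedding rule. Let $K\subseteq[c]$ and $Y'\subseteq Y$,
where $|Y'|\ge a(K)$ and $F_K$ has at most $|Y'|+\alpha-|Y|$ sources. Then $F_K$ has a
copy that meets $X\cup W\cup W_0$ only within $Y'$. Indeed, map the sinks into $Z$ and
as many sources as possible into $Y'$. By~\eqref{eq:leaves}, these can include all
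sources that are not leaves. If any sources are left, they are leaves and there are at
most $\alpha-|Y|$ of them, so they can be embedded greedily outside
$X\cup W\cup W_0\cup Z$.

Suppose that $|Y|\ge\tau$, and take $K=[c]\setminus J_0$ and $Y'=Y\setminus W_0$. Then
$|Y'|\ge|Y|-a(J_0)\ge a(K)$, and by~\eqref{eq:alpha} the number of sources of $F_K$ is
\[
 \tau-a(J_0)+b(I^+\setminus J_0)\le\alpha-a(J_0)\le|Y'|+\alpha-|Y|.
\]
The rule gives a copy of $F_K$ disjoint from $W_0$, and hence a copy of $F$, which is
impossible. Thus $|Y|<\tau$, and $\alpha-|Y|>b_i$ by~\eqref{eq:alpha}. Apply the rule
with $K=\{i\}$ and with $Y'$ consisting of $a_i$ vertices of $Y\setminus W$. This gives
the required copy of $T_i$.

\medskip
\noindent\emph{Third, suppose that $|U^+|,|U^-|<3v\eps n_\beta$.}
Obtain $D'$ from $D_\beta-W$ by deleting all arcs with both ends in
$X\cup U^+\cup U^-$. In $D'$, the vertices of $X$ span no arc, and every vertex has fewer
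than $a_i$ out-neighbours and fewer than $a_i$ in-neighbours in $X$. Since
$|W\cap X|\le\beta-a_i$, at most $(\beta-a_i+v\eps)n_\beta$ arcs of $D_\beta$ meet $W$.
By~\eqref{eq:sparse}, at most $v(|X|+6v\eps n_\beta)$ further arcs were deleted. Hence
\begin{equation}\label{eq:surplus}
 m(D')-(a_i-1)|V_\beta^+|-(a_i+b_i-1)|V_\beta^-|\ge\xi-7v^2\eps n_\beta-v|X|,
\end{equation}
where
\[
 \xi=m(D_\beta)-(\beta-1)|V_\beta^+|-(\beta+b_i-1)|V_\beta^-|.
\]
Since $\beta\le\tau-1$, inequality~\eqref{eq:alpha} gives $\alpha-1\ge\beta+b_i$, so
$\xi\ge|V_\beta^-|$ by~\eqref{eq:core}. On the other hand,
$m(D_\beta)\ge\beta|V_\beta^+|$ by~\eqref{eq:core-degrees}, and $\beta+b_i-1\le v-2$,
so $\xi\ge|V_\beta^+|-(v-2)|V_\beta^-|$. Adding $v-1$ times the first bound to the
second gives $v\xi\ge n_\beta$. The right-hand side of~\eqref{eq:surplus} is therefore
at least $n_\beta/(2v)-v|X|$, which exceeds $v^22^{|X|}$ because $C$ is large. As
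$n^\sigma(D')\le|V_\beta^\sigma|$, Lemma~\ref{lem:compress} gives a copy of $T_i$ in
$D'$ with at most $a_i$ vertices in $X$.
\end{proof}

Let $M$ be defined from $D$, $X$ and $v$ as in Lemma~\ref{lem:common}.

\begin{lemma}\label{lem:initial}
If $0\le i\le c-1$ and $\tau_i\le M$, then $F_{[i]}$ has a copy whose vertices have
degree sum at most $2\tau_in+4v^2$ in $D$.
\end{lemma}

\begin{proof}
By symmetry, assume that a set $Y\subseteq X$ of size $M$ has $v$ common
out-neighbours outside $X$. Put $J=[i]\cap I^+$. Since $a(J)\le\tau_{c-1}<\tau$,
Proposition~\ref{prop:economical} gives an economical copy of $F_J$. The forest
$F_{[i]\setminus J}$ has exactly $\tau_i-a(J)\le M-a(J)$ sources. Map them to unused
vertices of $Y$, and map its sinks to unused common out-neighbours of $Y$ outside $X$.
We obtain an economical copy of $F_{[i]}$.

Suppose that its degree sum exceeds $2\tau_in$, and let $S$ be the set of its vertices
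in $X$. Then $\sum_{x\in S}d_D(x)>(2\tau_i-v\eps)n$. As $|S|\le\tau_i$, this forces
\[
 |S|=\tau_i,\qquad\sum_{x\in S}\bigl(2n-d_D(x)\bigr)<v\eps n.
\]
Thus all but at most $v\eps n$ vertices are joined by digons to every vertex of $S$.
By~\eqref{eq:sparse}, at most $n/2$ vertices have degree at least $4v$. We can therefore
choose $v$ vertices of degree less than $4v$ that are joined by digons to all of $S$.
Embed $F_{[i]}$ afresh, with a smallest colour class of each component in $S$ and the
other classes among the chosen vertices. This copy has the required degree sum.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $\Gamma\ge\gamma^0$,
\begin{equation}\label{eq:room}
 \Gamma-2\tau_{j-1}\ge2a_j+b_j-2=n(T_j)-2\qquad(1\le j\le c).
\end{equation}
Let $i$ be the largest integer in $\{0,\ldots,c-1\}$ with $\tau_i\le M$. Delete the
vertices of the copy of $F_{[i]}$ given by Lemma~\ref{lem:initial}. At least
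$(\Gamma-2\tau_i)n+C-4v^2$ arcs remain, so~\eqref{eq:room} and
Corollary~\ref{cor:weak} provide a disjoint copy of $T_{i+1}$.

Now let $i+2\le j\le c$, and suppose that $F_{[j-1]}$ has been embedded. The choice of
$i$ gives $M\le\tau_{i+1}-1\le\tau_{j-1}-1$. Delete $X$ and the vertices of the copy of
$F_{[j-1]}$. By Lemma~\ref{lem:common} and the choice of $C$, the number of remaining
arcs is at least
\[
 (\Gamma-2M-v\eps)n>(\Gamma-2\tau_{j-1})n\ge(n(T_j)-2)n.
\]
Thus the copy extends to one of $F_{[j]}$. Eventually we obtain a copy of $F$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compare}, each of the finitely many antidirected orientations of $G$
has $\Gamma\le\gamma(G)$. The first assertion therefore follows from
Theorem~\ref{thm:upper}. If $I^+$ or $I^-$ is empty, then Lemmas~\ref{lem:lower}
and~\ref{lem:compare} give the matching lower bound.
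\end{proof}

\begin{corollary}\label{cor:mixed}
Let $F$ be any antidirected forest, and put $\gamma^*=\max\{\gamma^+,\gamma^-\}$ and
$\Gamma=\max\{\gamma^*,\gamma^0\}$. Then
\[
 \gamma^*n-O(1)\le\exd(n,F)\le\Gamma n+O(1),\qquad \Gamma+2\le\tfrac54(\gamma^*+2).
\]
Moreover, $\exd(n,F)=\Gamma n+O(1)$ if all components are stars, or if the components
with $b_i=0$ have at least $b_1$ vertices in total.
\end{corollary}

\begin{proof}
The two bounds are Lemma~\ref{lem:lower} and Theorem~\ref{thm:upper}. Fix $i\in[c]$.
Taking $q=\tau-1$ in~\eqref{eq:coefficients} gives $\gamma^*+2\ge2\tau\ge2\tau_i$.
If $b_i>0$, choose $\sigma$ with $a([i]\cap I^\sigma)\ge\tau_i/2$ and take
$q=a([i]\cap I^\sigma)-1$. Then $f^\sigma(q)\ge b_i$, so
$\gamma^*+2\ge3\tau_i/2+b_i$. Whether or not $b_i=0$, it follows that
$2\tau_i+b_i\le\frac54(\gamma^*+2)$.

If the components with $b_j=0$ have at least $b_1$ vertices, then
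$2\tau_i+b_i\le2\tau$ for every $i$, so $\Gamma=\gamma^*$. For star forests we use the
construction of~\cite{LLP13}. Join $i-1$ vertices by digons to a disjoint union of
complete digraphs of order $b_i+1$, with at most one smaller part. A copy of any of
$T_1,\ldots,T_i$ must use one of these $i-1$ vertices, so the digraph is $F$-free. It has
$(2i+b_i-2)n-O(1)$ arcs, and $\tau_i=i$. Hence $\exd(n,F)\ge\gamma^0n-O(1)$.
\end{proof}

\section{Disconnected forests of given order}\label{sec:exact}

Theorem~\ref{thm:main} reduces Theorem~\ref{thm:exact} to forests whose components have
equal colour classes. The undirected counterpart of this case is due to Bushaw and
Kettle~\cite{BK11}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $F$ be a disconnected antidirected forest with $n(F)\le2k$. If $n(F)<2k$ or
$b_1>0$, then Lemma~\ref{lem:compare} and Theorem~\ref{thm:main} give
$\exd(n,F)\le(2k-3)n+O(1)$, which suffices. Otherwise, after adding arcs from sources to
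sinks, we may assume that $F=T_1\sqcup T_2$, where $T_j$ has $a_j$ sources and $a_j$
sinks, $a_1\le a_2$ and $a_1+a_2=k$. Since $T_1$ has only $2a_1-1$ arcs, it has both a
source leaf and a sink leaf.

Suppose that $D$ is $F$-free of large order $n$ and $m(D)>(k-1)(2n-k)$. Deleting a copy
of $T_j$ leaves at most $(2a_{3-j}-2)n$ arcs, by Corollary~\ref{cor:weak}. Hence
\begin{equation}\label{eq:expensive}
 \text{every copy of $T_j$ has degree sum greater than $2a_jn-k^2$ in $D$.}
\end{equation}
Put $\eta=1/(2k^2)$ and
\[
 X=\{x:d_D(x)\ge\eta n/(4k)\},\qquad Y=\{x:d_D(x)\ge(2-\eta)n\}.
\]
By Corollary~\ref{cor:weak}, $|X|$ is bounded in terms of $k$. The vertices outside $X$
contribute at most $\eta n/2$ to the degree sum of a copy of $T_j$. It follows
from~\eqref{eq:expensive} that
\begin{equation}\label{eq:full}
 \text{a copy of $T_j$ with at most $a_j$ vertices in $X$ has $a_j$ vertices in $Y$.}
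\end{equation}
Each vertex of $Y$ is joined by digons to all but at most $\eta n$ vertices. Any $k$
vertices of $Y$ would thus give a copy of $F$, so $|Y|\le k-1$. Let $U$ be the set of
vertices outside $X$ joined by digons to all of $Y$. Then
$|V(D)\setminus U|\le(k-1)\eta n+|X|\le n/(2k)$.

\medskip
\noindent\emph{First, $|Y|\ge a_2$.}
By~\eqref{eq:expensive}, $D-X$ is $T_1$-free. It has at most $(2a_1-2)n$ arcs, so at
least $2a_2n-k^2$ arcs meet $X$. By Lemma~\ref{lem:common}, some $a_2$ vertices of $X$
have $2k$ common out-neighbours or $2k$ common in-neighbours outside $X$. This gives a
copy of $T_2$ to which~\eqref{eq:full} applies.

\medskip
\noindent\emph{Second, $|Y|=k-1$.}
Consider an arc $uz$ of $D-Y$ such that $u$ has at least $a_1-1$ out-neighbours in $Y$.
We can embed $T_1$ with a sink leaf at $z$, its neighbour at $u$, the other sinks in
$N_D^+(u)\cap Y$, and the other sources in $U\setminus\{u,z\}$. Symmetrically, there is
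such an embedding if $z$ has at least $a_1-1$ in-neighbours in $Y$. These copies have
exactly $a_1-1$ vertices in $Y$.

If $|Y|\le k-2$, then $m(D-Y)\ge2n-k^2$, whereas $m(D-U)<n$ by
Corollary~\ref{cor:weak}. So some arc of $D-Y$ has an end in $U$. Since $|Y|\ge a_1$, the
embedding just described applies to this arc. It uses at most $a_1$ vertices of $X$,
contrary to~\eqref{eq:full}.

\medskip
\noindent\emph{Third, $D$ has too few arcs.}
No copy of $T_1$ has at most $a_1-1$ vertices in $Y$, since $a_2$ unused vertices of $Y$
and $a_2$ unused vertices of $U$ would span a copy of $T_2$. In particular $D-Y$ is
$T_1$-free, and Corollary~\ref{cor:weak} gives $m(D-Y)\le(a_1-1)p$, where
$p=n^+(D-Y)+n^-(D-Y)$. By the embedding above, the tail of any arc of $D-Y$ has at most
$a_1-2$ out-neighbours in $Y$, so it misses at least $a_2+1$ of the possible arcs to $Y$.
Likewise, the head misses at least $a_2+1$ of the possible arcs from $Y$. There are
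$(k-1)(2n-k)$ possible arcs meeting $Y$. Therefore
\[
 m(D)\le(k-1)(2n-k)-(a_2+1)p+(a_1-1)p\le(k-1)(2n-k),
\]
a contradiction.
\end{proof}

\section{Concluding remarks}

When both $I^+$ and $I^-$ are nonempty and $\gamma^0>\max\{\gamma^+,\gamma^-\}$, we have
determined the coefficient of $\exd(n,F)$ only for star forests. The term $\gamma^0$
cannot simply be omitted from Theorem~\ref{thm:upper}: the disjoint union of the two
antidirected stars with two arcs has $\gamma^+=\gamma^-=2$ and extremal number
$3n+O(1)$. It would be interesting to close the gap in Corollary~\ref{cor:mixed} for all
such orientations.

We have not optimised the constant in Theorem~\ref{thm:main} or the lower bound on $n$ in
Theorem~\ref{thm:exact}. The latter must grow at least quadratically in $k$. Indeed, let
$F$ consist of a single arc and a star with $2k-3$ source leaves. The digraph in which
$2k-3$ vertices send arcs to all other vertices, and there are no further arcs, is
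$F$-free. Its $(2k-3)(n-1)$ arcs exceed $g_k(n)$ whenever $5k/2\le n<k^2-3k+3$.

\appendix
\section{Auxiliary polynomial inequalities}\label{app}

We prove the last assertion of Theorem~\ref{thm:all}. Let $h_1(n)$ and $h_2(n)$ be the two
expressions in~\eqref{eq:all}, regarded as functions of a real variable, and put
$n^*=5k/2-1$. Both have slope between $0$ and $2k-2$, while $g_k$ is constant up to $n^*$
and has slope $2k-2$ afterwards. It is therefore enough to show that
$\delta_j:=g_k(n^*)-h_j(n^*)$ is positive for $j=1,2$.

Let $F$ have $c$ components and put $x=k-c\ge1$, so that $v=2k-x$. Expansion gives
\[
 \delta_1=x(4k-3-x)-(w-2)\Bigl(\frac k2+x\Bigr),\qquad
 \delta_2=xn^*-\frac{x(4k-2-x)+w(w-2)}4.
\]
If $c'$ components have at least two arcs, then $1\le c'\le x$, and these components have
$x+2c'$ vertices in total.

If $x=1$, then $P$ consists of a two-arc star and a single arc. Thus $w=5$, and
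$\delta_1=5k/2-7$ and $\delta_2=3k/2-4$ are positive for $k\ge3$.

If $x\ge2$, then $w=x+2c'\le3x$, and also $w-2\le v-2=2k-x-2$. Hence
\begin{align*}
 \delta_1&\ge x(4k-3-x)-(3x-2)\frac k2-x(2k-x-2)=x\Bigl(\frac k2-1\Bigr)+k>0,\\
 \delta_2&\ge xn^*-\frac{x(4k-2-x)+3x(2k-x-2)}4=x(x+1)>0.
\end{align*}

\begin{thebibliography}{10}

\bibitem{AB26}
T.~Adamczewski and T.~F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050, 2026.

\bibitem{ABHLRT13}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed and S.~Thomass\'e,
Oriented trees in digraphs, \emph{Discrete Math.} 313 (2013), 967--974.

\bibitem{Brandt94}
S.~Brandt, Subtrees and subforests of graphs,
\emph{J. Combin. Theory Ser. B} 61 (1994), 63--70.

\bibitem{BK11}
N.~Bushaw and N.~Kettle, Tur\'an numbers of multiple paths and equibipartite forests,
\emph{Combin. Probab. Comput.} 20 (2011), 837--853.

\bibitem{EG59}
P.~Erd\H{o}s and T.~Gallai, On maximal paths and circuits of graphs,
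\emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{Fre26}
B.~Frederickson, Erd\H{o}s--S\'os via random cyclic orderings, arXiv:2609.21159, 2026.

\bibitem{LLP13}
B.~Lidick\'y, H.~Liu and C.~Palmer, On the Tur\'an number of forests,
\emph{Electron. J. Combin.} 20(2) (2013), \#P62.

\bibitem{LG26}
G.~Liu and Y.~Gao, Antidirected forests in digraphs, arXiv:2609.18469, 2026.

\bibitem{RS26}
O.~Riordan and A.~Scott, A short proof of the Erd\H{o}s--S\'os Conjecture,
arXiv:2609.15893, 2026.

\bibitem{SSW26}
G.~Santos, M.~Stein and E.~Williams, Are trees really just butterflies in disguise?,
arXiv:2609.09142, 2026.

\end{thebibliography}
\end{document}
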